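\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bL{{\mathbb L}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fq{{\mathfrak q}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cR{{\mathcal R}}
\newcommand\cX{{\mathcal X}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\ep{\epsilon}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\ord{\operatorname{ord}}
\newcommand\hI{\widehat{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Integral spinorial unitary representations of $Spin(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

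\begin{abstract}
The unitary dual of $Spin(p,q)$ consists of representations of $SO_0(p,q)$ and of spinorial ones. For all $p$ and $q$, we classify the spinorial irreducible unitary representations whose infinitesimal character, regular or singular, is congruent to that of the spin representation. They are cut out by an explicit test on Langlands parameters, and they are exactly the constituents of the weakly fair $A_{\fq}(\lambda)$ modules whose Levi subgroup is locally a product of unitary groups. When $pq$ is even, they include all spinorial members of the Dirac series.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible unitary representation with non-zero Dirac cohomology is said to be in the \emph{Dirac series}. Dong and Wong \cite{DW} determined the Dirac series of $GL(n,\bR)$ by going through Vogan's list \cite{V4} of unitary representations. One of their motivations was the theorem of Salamanca-Riba \cite{Sa}, by which a unitary module with real, strongly regular infinitesimal character is an $A_\fq(\lambda)$. They ask what happens when regularity is dropped, and for other groups.

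For most classical groups there is no list to go through, and finding one is the main difficulty. The algorithm of \cite{ALTV} decides unitarity one representation at a time. Computations of this kind have now reached the Dirac series of split $E_8$ \cite{DDLW}, but they cannot treat an infinite family of groups. For $U(p,q)$, Vogan conjectured that the weakly fair $A_\fq(\lambda)$ exhaust the unitary modules whose infinitesimal character is a weight translate of $\rho$ \cite{Tr}; see \cite{WZ2} for $U(n,2)$. The spinorial unitary dual of the complex spin groups is given in \cite{WZ1}, and the spinorial special unipotent representations of the real ones in \cite{BMSZ}. Over a $p$-adic field, Atobe and M\'inguez \cite{AM} proved that the unitary representations of good parity of $Sp_{2n}$ and split $SO_{2n+1}$ are of Arthur type, and asked for a real analogue. Other $p$-adic groups are treated in \cite{CZ}.

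This paper solves the problem for the spinorial representations of $Spin(p,q)$, in every rank and signature. The result is Theorem \ref{thm-main}. It covers the infinitesimal characters described in Section \ref{sec-dirac}. We do not treat other infinitesimal characters, and we do not compute the Dirac cohomology of the individual modules.

As in \cite{Ta} and \cite{AM}, we test a unitary representation by inducing it together with Speh representations. An irreducibility theorem (Section \ref{sec-ind}) shows that its character is a Laurent polynomial in Speh characters with at most simple poles (Section \ref{sec-char}). The poles must cancel, and this restricts the Langlands parameter. Every parameter that survives is then realized in an $A_\fq(\lambda)$.

\subsection{Dirac cohomology}\label{sec-dirac}
Let $Spin(p,q)$ be the linear double cover of $SO_0(p,q)$. A representation is \emph{spinorial} if the kernel of the covering acts by its non-trivial character. Put
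$$\bL=\bZ\ \text{ if $p+q$ is odd},\qquad \bL=\tfrac12+\bZ\ \text{ if $p+q$ is even}.$$
We call a spinorial module {\bf integral} if all coordinates of its infinitesimal character lie in $\bL$, as they do for the spin representation.

Suppose that $pq$ is even, so that there is a compact Cartan subgroup. If an irreducible module $X$ has non-zero Dirac cohomology, then by \cite{HP} its infinitesimal character is $\gamma+\rho_c$, where $\gamma$ is the highest weight of a $\widetilde K$-type in the tensor product of $X$ with the spinor module. For spinorial $X$, the weight $\gamma+\rho_c$ differs from $\rho$ by a vector with entries in $\frac12+\bZ$. Thus $X$ is integral.

\subsection{Structure theory of $Spin(p,q)$}
Let $G(p,q)=GSpin(p,q)$, an extension of $SO(p,q)$ by $\bR^\times$. It contains $\bR_{>0}\times Spin(p,q)$ with index at most two. So it suffices to study the representations of $G(p,q)$ on which $\bR^\times$ acts by $\sgn$, and we consider no others.

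The stabilizer of an isotropic $d$-plane in $G(p+d,q+d)$ has Levi factor $GL(d,\bR)\times G(p,q)$. Write $\sigma\rtimes\pi$ for normalized induction from it, and $\times$ for induction in general linear groups. The non-trivial Weyl group element replaces $\sigma$ by
$$\sigma^\iota=\sigma^\vee\otimes\sgn(\det),$$
see \cite{AS}. If $p+q$ is even and $d$ is odd, it also conjugates $\pi$ by a reflection. When $p+q$ is even, we identify an integral module with this conjugate. The two have different infinitesimal characters, since $0\notin\bL$, so no two constituents of an induced module are identified.

\subsubsection{Chains}
A {\bf chain} is a non-empty set $I=[b,a]=\{b,b+1,\dots,a\}\subset\bL$. It has length $|I|$ and center $m(I)=(a+b)/2$. Put $[x]=[x,x]$ and
$$\hI=[b-1,a+1],\qquad I^\circ=[b+1,a-1],\qquad I^-=[b,a-1],\qquad I^+=[b+1,a].$$
Thus $\hI^-=[b-1,a]$ and $\hI^+=[b,a+1]$. In the free abelian group on symbols $\langle I\rangle$, with $\langle\emptyset\rangle=0$, set
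$$F_N=\langle N\rangle+\langle N^\circ\rangle-\langle N^-\rangle-\langle N^+\rangle\quad(|N|\ge2),\qquad F_N=0\quad(|N|=1).$$
The $F_N$ with $|N|\geq 2$ are linearly independent. We call $N,N^\circ,N^\pm$ the \emph{corners} of $N$.

\subsubsection{Langlands parameters}
For $m\in\frac12\bZ_{>0}$, let $\delta_m$ be the discrete series of $GL(2,\bR)$ with infinitesimal character $(m,-m)$. Let $\alpha_x=|\cdot|^x$ and $\beta_x=\sgn|\cdot|^x$. For a chain $I=[b,a]$ put
$$z_I=\delta_{m(I)}|\det|^{(a-b)/2}\ \ (m(I)>0),\qquad z_{[-x,x]}=\alpha_x\times\beta_x\ \ (x>0),\qquad z_{[0]}=\alpha_0.$$

A {\bf parameter} is a pair $\phi=(\mu,\ep)$. Here $\mu=(\mu_I)$ is a finitely supported family of non-negative integers indexed by the chains with $m(I)\ge0$, and $\ep_x=\pm1$ for $0\le x\in\bL$. List the $x$ in decreasing order, each $\mu_{[x]}$ times, and give the copies of $x$ alternating signs beginning with $\ep_x$. Each sign contributes $2$ to $p$ or to $q$. If $\bL=\bZ$, the remaining line has sign $(-1)^{\mu_{[0]}}\ep_0$. This list is the parameter of a non-zero limit of discrete series of a spin group. Let $\tau(\phi)$ be the irreducible representation of $G(p,q)$ induced from it. The sign $\ep_x$ plays no role if $x>0$ and $\mu_{[x]}=0$.

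By \cite{KZ}, these are all the integral tempered irreducible representations. The Hecht--Schmid identities say that $z_{[x]}\rtimes\tau(\phi)$ is obtained by adding $2$ to $\mu_{[x]}$ if $x>0$, and adding $1$ if $x=0$. If $x>0$ and $\mu_{[x]}=0$, it is the sum over both values of $\ep_x$.

Every integral irreducible module is therefore the Langlands quotient of a module induced from some $\tau(\phi)$, some $z_I$ with $m(I)>0$ and $|I|\geq 2$, and some $\alpha_x,\beta_x$ with $x>0$. The Hermitian dual interchanges $\alpha_x$ and $\beta_x$. So every integral irreducible Hermitian module is the Langlands quotient $\pi(\phi)$ of
$$\prod_{|I|\ge2}z_I^{\mu_I}\rtimes\tau(\phi)$$
for a parameter $\phi$. In particular, there is none if $pq$ is odd. We shall mostly describe $\mu$ by
$$n=\sum_I n_I\langle I\rangle,\qquad n_I=\mu_I-\mu_{\hI},$$
and write $\pi(\phi)=\pi(n,\ep)$.

The \emph{exponents} of $\pi(\phi)$ are the numbers $(|I|-1)/2$, each taken $2\mu_I$ times. We use Langlands' lemma \cite[Chapter IV]{BW} in the following form. Let $\sigma$ and $\pi$ be irreducible.
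\begin{enumerate}
\item[(L)] The exponents of a constituent of $\sigma\rtimes\pi$ are weakly majorized by the absolute values of the exponents of $\sigma$ and $\pi$ taken together. The constituents with the same sum of squares are the Langlands quotients of the summands of the module induced from the standard modules of $\sigma$ and $\pi$, once the factors are put in dominant position. We call them \emph{leading}.
\end{enumerate}
For $k\geq 1$ define the linear function $d_k(n)=\sum_I\mu_I\max(|I|-k,0)$. It is monotone for weak majorization, and
\begin{equation}\label{eq-d}
d_k(F_N)=\begin{cases}0&|N|\le k,\\ 1&|N|=k+1,\end{cases}\qquad d_k(F_{\widehat J}-F_J)=0\quad\text{if } |J|\ge k\geq 2.
\end{equation}

The irreducible modules of the unitary groups with infinitesimal character in $\bL$ have the same description, with chains of arbitrary center and with characters of $\bC^\times$ in place of the $z_I$. Here we twist by a half-integral power of the determinant so that $\bL$ is the lattice of the discrete series. We denote these modules by $Z(\phi)=Z(n,\ep)$. Property (L) holds for them.

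\subsection{Unitary representations of $Spin(p,q)$}
\subsubsection{Speh representations}
Let $u(m,k)$ be the Speh representation of $GL(2k,\bR)$, that is, the Langlands quotient of $\delta_m|\det|^{(k-1)/2}\times\dots\times\delta_m|\det|^{(1-k)/2}$. Let $1_k$ be the trivial representation of $GL(k,\bR)$. Put
$$u_I=u(m(I),|I|)\ \text{ if }m(I)>0,\qquad u_I=1_{|I|}\ \text{ if }m(I)=0.$$
Then $u_I^\iota\cong u_I$ exactly when $m(I)>0$. A leading constituent of $u_I\rtimes\pi(n,\ep)$ has $n$ replaced by $n+2\langle I\rangle$ if $m(I)>0$, and by $n+\langle I\rangle$ if $m(I)=0$.

\subsubsection{Cohomological induction}
A \emph{letter} $\chi_I^r$ is the character with infinitesimal character $I$ of $U(p,q)$, where $p+q=|I|$ and $p-q=r$. For a word $w=\chi_{I_1}^{r_1}\cdots\chi_{I_t}^{r_t}$, let $Z(w)$ be the virtual module of a unitary group obtained by cohomological induction from these characters in the given order. It is normalized to preserve infinitesimal characters, and so that the middle degree counts positively.

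If all centers are non-negative, we may induce further to a spin group, through a $\theta$-stable parabolic subalgebra with Levi factor $\mathfrak{gl}$, and then to $G(p,q)$. Call the result $A(w)$. When $\bL=\bZ$, the sign of the remaining line is part of the data.

A word is \emph{sorted} if the centers weakly decrease, and the lengths weakly decrease among letters of equal center. Then $Z(w)$ and $A(w)$ are weakly fair $A_\fq(\lambda)$ modules. They are unitary \cite{V3}, and $Z(w)$ is irreducible or zero \cite{Tr}.

Cohomological and real induction commute in the Grothendieck group; see \cite[Chapter XI]{KV} and \cite[Theorem 2.2.3]{Ma}, extended by coherent continuation. We need the following case.
\begin{enumerate}
\item[(C)] Replace a letter of $w$, possibly empty, by the module induced from it and the character $(\det/|\det|)^{2m}|\det|^{2s}$ of $GL(k,\bC)$. Then $Z(w)$ is replaced by the module induced from $Z(w)$ and that character. If $m>0$, then $A(w)$ is replaced by $u(m,k)|\det|^s\rtimes A(w)$.
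\end{enumerate}
For the empty letter and $(m,k,s)=(m(I),|I|,0)$, the inserted degenerate principal series of $U(k,k)$ is
\begin{equation}\label{eq-dps}
\sum_r Z(\chi_I^r\chi_I^{-r}),
\end{equation}
see \cite{Ma}.

\begin{lemma}\label{lem-two}
The following substitutions in a word do not change $Z(w)$ or $A(w)$.
\begin{enumerate}
\item[(a)] If $J\subset I$, then $\chi_I^r\chi_J^s=\chi_J^{-s}\chi_I^{r+2s}$. Both sides vanish unless $|r+s|\le|I|-|J|$.
\item[(b)] If $|N|\ge2$, $\eta=\pm1$ and $t+t'=2\eta$, then $\chi_{N^+}^{t}\chi_{N^-}^{t'}=\chi_N^{t+\eta}\chi_{N^\circ}^{t'-\eta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction in stages it suffices to treat words of two letters. These are in Trapa's mediocre range, where only the middle degree survives. Let the chains be $I_1,I_2$ and the signatures $(p_1,q_1),(p_2,q_2)$. By \cite{Tr} (see also \cite{Du}), the signed tableau has $\min(p_1,q_2)$ rows $+-$ and $\min(q_1,p_2)$ rows $-+$, and its other rows have length one. The module is non-zero, and then irreducible, exactly when there are at least $|I_1\cap I_2|$ rows of length two. This gives the vanishing in (a).

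In the remaining cases the two sides have the same signed tableau, with exactly $|I_1\cap I_2|$ rows of length two. The tableau of the annihilator must then have columns $I_1\cup I_2$ and $I_1\cap I_2$. The two tableaux determine the module \cite{BV}.
\end{proof}

\section{Induction from Speh Representations}\label{sec-ind}

The theorem of this section concerns an arbitrary unitary module $\pi$. The idea of inducing with a second copy of $u_I$ comes from \cite{KKKO}. The argument given there needs tensor products on both sides, and we use systems of imprimitivity instead.

\begin{theorem}\label{thm-irr}
Let $\pi$ be irreducible, unitary and integral, and let $m(I)\ge0$.
\begin{enumerate}
\item[(a)] If $m(I)=0$, then $u_I\rtimes\pi$ is irreducible.
\item[(b)] If $m(I)>0$, then $u_I\rtimes\pi$ is irreducible if and only if all constituents of $u_I|\det|^s\rtimes\pi$ are unitary for all small $s>0$.
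\item[(c)] If $Y$ is a constituent of $u_I\rtimes\pi$, then $u_I\rtimes Y$ is irreducible.
\end{enumerate}
\end{theorem}

Write $u=u_I$, a representation of $GL(d,\bR)$.

\begin{lemma}\label{lem-prim}
An abelian von Neumann algebra on $u\boxtimes u^\iota$ that is normalized by $L=GL(d,\bR)\times GL(d,\bR)$ is centralized by the identity component $L_0$.
\end{lemma}
\begin{proof}
The algebra is $L^\infty(S)$ for an ergodic $L$-space $S$. Its invariants under a maximal compact subgroup $K_L$ preserve the finite-dimensional isotypic spaces, so they form an atomic algebra. Hence some $K_L$-orbit has positive measure, and $S=L/Q$ with $K_LQ$ open. The closed subgroup $Q$ contains the center and is transitive on the symmetric space. Such a subgroup contains $L_0$ or lies in a proper parabolic subgroup, according as the Zariski closure of $Q_0$ is reductive or not.

In the second case $u\boxtimes u^\iota$ is induced from an irreducible unitary representation of that parabolic subgroup. The split center has eigenvectors by admissibility, so the unipotent radical acts trivially by Mautner's lemma. But $u$ is not parabolically induced; see \cite{Ta}, or Lemma \ref{lem-ring} below.
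\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-irr}]
Put $u_s=u|\det|^s$ and work in the compact picture. The standard intertwining operator $u_s\rtimes\pi\to u^\iota_{-s}\rtimes\pi$ is meromorphic on smooth vectors \cite[Chapter 10]{Wa}. These modules are irreducible for $s$ outside a discrete set \cite{SV}, so for imaginary $s$ the operator is a multiple of a unitary one. After rescaling we get a family $R(s)$, holomorphic at $0$, with $R(0)$ unitary. In the same way we get
$$r_1(s):u_s\times u\to u\times u_s,\qquad r_2(s):u\times u^\iota_{-s}\to u^\iota_{-s}\times u.$$
The modules $u\times u$ and $u\times u^\iota$ are irreducible \cite{V4}, so we may take $r_1(0)=1$. If $m(I)>0$, we identify $u^\iota$ with $u$ and take $r_2=r_1$. The product
$$T(s)=r_2(s)\,(1\rtimes R(s))\,r_1(s)$$
is proportional to the standard intertwining operator on $u_s\rtimes(u\rtimes\pi)$. Therefore it commutes with $1\rtimes e$ for every endomorphism $e$ of $u\rtimes\pi$.

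We \emph{claim} that $u\rtimes\pi$ is irreducible if $m(I)=0$, or if $m(I)>0$ and $R(0)$ is scalar. This gives (a). For small $s>0$ the module $u_s\rtimes\pi$ is irreducible, and when $m(I)>0$ its Hermitian form is given by a multiple of $R(s)$. If the form is definite for all small $s>0$, then $R(0)$ is scalar. This gives one direction of (b), and the other is the usual construction of complementary series. For (c) we may assume $m(I)>0$. Then $T(0)=1\rtimes R(0)$, so $R(0)$ is central in the commuting algebra and is scalar on $Y$. The restriction of $T(s)$ to $u_s\rtimes Y$ is the operator $R(s)$ for $Y$, and the claim applies to it.

To prove the claim, let $e$ be an orthogonal projection in the commuting algebra of $u^\iota\rtimes\pi$. Put $E=1\rtimes e$, acting on the representation $u\times u^\iota\rtimes\pi$ of a group $G$. This is a space of sections over the variety $\cX=G/P$ of isotropic flags $W_1\subset W_2$ of dimensions $d$ and $2d$. Let $\cX_i=G/P_i$ be the variety of the $W_i$. Clearly $E$ commutes with each $f\in C^\infty(\cX_1)$. It also commutes with
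$$f^\sharp=\begin{cases}r_2(0)^{-1}fr_2(0)& \text{if } m(I)=0,\\ [H,f],\ \text{ where }H=r_1'(0),&\text{if } m(I)>0.\end{cases}$$
In the first case use $T(0)$. In the second take $R(0)=1$ and use $T'(0)=2H+1\rtimes R'(0)$, whose last term commutes with $f$.

The operators $f^\sharp$ act along the fibers of $\cX\to\cX_2$ and do not involve $\pi$. They are closable, since $H$ differs from its formal adjoint by a scalar. They are permuted by $G$, since differentiating the intertwining property shows that $gHg^{-1}-H$ is multiplication by a function.

Let $\cM$ be the smallest von Neumann algebra that contains $L^\infty(\cX_1)$ and to which the closures of the $f^\sharp$ are affiliated. It is normalized by $G$. Its commutant contains $E$, the algebra $L^\infty(\cX_2)$, and all fields over $\cX_2$ of operators on $\pi$. Let $\cZ$ be its center. Together with $L^\infty(\cX)$, it generates a $G$-invariant abelian algebra. By Mackey's theory this is induced from a $P$-invariant abelian algebra on $u\boxtimes u^\iota$. Lemma \ref{lem-prim} now shows that $\cZ=L^\infty(G/Q)$ for a closed subgroup $Q$ containing $P_0$. So $Q$ is open in $P$, $P_1$, $P_2$ or $G$.

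Let $U\subset\cX_1$ be a small open set, and let $\widetilde U$ be the set of $W_2$ containing a member of $U$. The central support of $1_U$ lies between $1_U$ and $1_{\widetilde U}\ne1$. As $G_0$ is transitive on $\cX_1$, it cannot fix this projection. Thus $Q$ is not open in $G$.

Suppose $Q\subset P_1$. Then $L^\infty(\cX_1)\subset\cZ$, so each $f^\sharp$ commutes with the functions on a fiber of $\cX\to\cX_2$, which is a Grassmannian.

If $m(I)=0$, these functions form a maximal abelian algebra, so $r_2(0)$ normalizes it. The Grassmannian has no non-trivial equivariant automorphism. So $r_2(0)$ comes from an isomorphism $u\boxtimes u^\iota\cong u^\iota\boxtimes u$, which is absurd.

If $m(I)>0$, then $[H,f]$ is a bundle endomorphism. Its value at the base point is a derivation in $f$, so it defines an equivariant linear map on the cotangent space. A central element $g=(g_1,g_2)$ of $L$ scales the cotangent space and acts trivially on endomorphisms of the fiber. Hence this map is zero, and $H$ is itself a bundle endomorphism. Then $gHg^{-1}-H$ vanishes at the base point. But its value there is $\pm\log|\det g_1/\det g_2|$, a contradiction.

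Hence $Q\subset P_2$, and $E$ commutes with $L^\infty(\cX_2)\subset\cZ$. By the imprimitivity theorem $E$ is induced from an endomorphism of the irreducible representation $(u\times u^\iota)\boxtimes\pi$. So $e$ is scalar, and the claim follows.
\end{proof}

By (b), if $u_I\rtimes\pi$ is irreducible, then so is $u_I\rtimes Y$ for every constituent $Y$ of any $u_J\rtimes\pi$.

\begin{corollary}\label{cor-word}
If the sorted word $w$ contains a letter $\chi_I^r$, then $u_I\rtimes Y$ is irreducible for every constituent $Y$ of $A(w)$.
\end{corollary}
\begin{proof}
We may assume $m(I)>0$. Put $k=|I|$, and replace $\chi_I^r$ by the induced module $Z_s$ in (C). By \eqref{eq-dps} and Lemma \ref{lem-two}(a), $Z_0=Z(\chi_I^r\chi_I^{-r}\chi_I^r)$ is irreducible. So $Z_s$ is unitary for small real $s$.

On the derived algebra, $Z_s$ has infinitesimal character $\lambda=\rho'+(s,0,-s)$, where $\rho'$ is the half sum for $\mathfrak{gl}_k^3$. Its tensor products with finite-dimensional representations of the adjoint group have infinitesimal characters $\lambda+\xi$, with $\xi\in\bZ^{3k}$ dominant for $\mathfrak{gl}_k^3$. For $|s|\leq\frac12$,
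$$\|\lambda+\xi\|^2-\|\lambda\|^2\ge\sum_i(\xi_i^2-2|s\xi_i|)\ge0.$$
Thus $Z_s$ is weakly unipotent. Weakly fair induction preserves the unitarity of such modules (\cite{V3}, \cite[Chapter XII]{KV}). So all constituents of $u_I|\det|^s\rtimes A(w)$ are unitary, and Theorem \ref{thm-irr}(b) applies.
\end{proof}

\section{Langlands Parameters of $A_\fq(\lambda)$ Modules}\label{sec-aq}

The {\bf height} of the $i$-th letter $\chi_{I_i}^{r_i}$ of a word is $(-1)^ir_i$. If $Z(w)\ne0$, Lemma \ref{lem-two} reads as follows.
\begin{enumerate}
\item[(H1)] The heights of adjacent letters with $J\subset I$ differ by at most $|I|-|J|$.
\item[(H2)] Such letters may be interchanged. The inner one keeps its height $h$, and the height of the outer one is reflected about $h$.
\item[(H3)] Adjacent letters $N,N^\circ$ of heights $h+\eta,h-\eta$ may be traded for $N^+,N^-$ of heights $h,h-2\eta$, and conversely.
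\end{enumerate}
The letters of center $m$ in a sorted word form its \emph{column} $m$. Chains in the same column or in adjacent columns are nested. All letters with a given chain $I$ have the same height $h_I\equiv|I| \pmod 2$. We put $h_\emptyset=0$. An empty letter may be inserted at the end of a column; this only changes the sign of all later heights.

A sorted word is \emph{flat} if all letters of even length have height $0$, and each column of odd lengths has constant height $\pm1$.

\begin{lemma}\label{lem-flat}
Let $w$ be flat, with $n_I$ letters for each chain $I$. Let $\ep_x$ be the superscript of the first letter of column $x\in\bL$. Then $Z(w)=Z(n,\ep)$.
\end{lemma}
\begin{proof}
Suppose first that there is one column $m$. On the positive and negative coordinates of the $i$-th letter, the bottom layer weight is $m\pm\frac12(\sum_{j<i}r_j-\sum_{j>i}r_j)$. For a flat word this does not depend on $i$. It is the fine $K$-type of a minimal principal series all of whose centers equal $m$, and for $m\in\bL$ it is the one belonging to $\ep_m$. The infinitesimal character then determines the parameter.

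In general $Z(w)$ is cohomologically induced from the modules of its columns, ordered by decreasing center. This is the $\theta$-stable parabolic subalgebra attached to $(n,\ep)$ in the classification by lowest $K$-types \cite[Chapter 6]{V2}. Hence $Z(n,\ep)$ is a constituent of $Z(w)$, which is irreducible.
\end{proof}

From now on we fix a large $0<a_0\in\bL$, and all chains are contained in $[-a_0,a_0]$. A sorted word is \emph{full} if each chain occurs in it at least three times. For a full word with $Z(w)\neq0$, let $X(w)$ be the set of $N$ with $|N|\ge2$ and $h_N\ne h_{N^\circ}$. For these $N$ we have $|h_N-h_{N^\circ}|=2$.

\begin{proposition}\label{prop-full}
Let $w$ be full, with $\Psi_I$ letters for each chain $I$, and let $Z(w)\ne0$. Then the parameter of $Z(w)$ has $n=\Psi-\sum_{N\in X(w)}F_N$.
\end{proposition}
\begin{proof}
Take $N\in X(w)$, of center $m$. Apply (H3) to the last copy of $N$ and the first copy of $N^\circ$, and then sort the word by (H2).

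The new letter $N^+$ moves left. It reflects the longer letters of column $m$ about the midpoint of $h_N$ and $h_{N^\circ}$, which makes these two heights equal. It then passes shorter letters, which do not change. The new letter $N^-$ moves right, past shorter letters of column $m$ and then past the longer letters of its own column. It reflects the latter about its final height, which by (H1) is that of the other copies of $N^-$.

So $\Psi$ has been replaced by $\Psi-F_N$, and $X(w)$ by $X(w)\setminus\{N\}$. On repeating this, no chain loses more than two copies. We end with a flat word, and Lemma \ref{lem-flat} applies.
\end{proof}

We now pass to the spin groups.

\begin{lemma}\label{lem-transfer}
Let $\phi$ be a parameter with $n_I\ge0$ whenever $m(I)=0$. Let $w$ be a sorted word with non-negative centers and $Z(w)=Z(\phi)$. Then $\pi(\phi)$ is a constituent of $A(w)$.
\end{lemma}
\begin{proof}
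Let $\phi_m$ be the part of $\phi$ with center $m$. By Lemma \ref{lem-flat}, $Z(\phi_0)=Z(w_0)$ for a flat word $w_0$. The unitary module $A(w_0)$ belongs to a split group. Its bottom layer $K$-type has highest weight $(\frac12,\dots,\frac12)$, which is fine. The constituent containing it is therefore the Langlands subquotient of a minimal principal series. It is Hermitian, so its infinitesimal character shows that it is $\pi(\phi_0)$.

By \cite[Chapter 6]{V2}, a lowest $K$-type of $Z(\phi)$ is obtained by the bottom layer map from fine $K$-types of the $Z(\phi_m)$, $m\ge0$. The same holds for $\pi(\phi)$, with $\pi(\phi_0)$ in place of $Z(\phi_0)$. So this lowest $K$-type of $\pi(\phi)$ is the bottom layer $K$-type of $A(w)$ coming from that of $Z(\phi)$.

On a bottom layer $K$-type, $U(\fg)^K$ acts through the projection to the corresponding algebra of the Levi factor \cite[Section 3]{V1}, and these projections are transitive. Thus $U(\fg)^K$ acts in the same way on this $K$-type in the two modules. By Harish-Chandra's theorem they have a common constituent on $Spin(p,q)$. Since $A(w)$ is induced from $\bR^\times Spin(p,q)$, it contains $\pi(\phi)$.
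\end{proof}

\begin{corollary}\label{cor-pos}
If all $n_I\ge0$, then $\pi(n,\ep)$ is unitary, and $u_I\rtimes\pi(n,\ep)$ is irreducible whenever $n_I\ge1$ or $m(I)=0$.
\end{corollary}
\begin{proof}
Combine Lemmas \ref{lem-flat} and \ref{lem-transfer} with Corollary \ref{cor-word} and Theorem \ref{thm-irr}(a).
\end{proof}

\section{Characters of Unitary Modules}\label{sec-char}

In this section all chains have non-negative center. We call $I$ \emph{interior} if $\hI\subset[-a_0,a_0]$.

\subsection{The Grothendieck group}
Let $\cK$ be the rational Grothendieck group of integral modules whose infinitesimal character has coordinates in $[-a_0,a_0]$, summed over all $(p,q)$ with the given parity of $p+q$. Let $\cR$ be the polynomial ring over $\bQ$ in the $z_I$ with $m(I)>0$, the $\alpha_x$ and $\beta_x$ with $x>0$, and $\alpha_0$ if $\bL=\bZ$. We regard $\alpha_x$ and $\beta_x$ as the variables of the chain $[-x,x]$.

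Induction makes $\cK$ a free $\cR$-module. A basis consists of the tempered modules with $\mu_{[0]}=0$ in which each $x>0$ carries the signs $\emptyset$, $+$, $-$ or $+-$. Its rank $\varrho$ is $4^t$, or $2\cdot4^t$ if $\bL=\bZ$, where $t$ is the number of $x\in\bL$ with $0<x\le a_0$. A representation of a general linear group gives an element of $\cR$: expand it in standard modules, and apply $\iota$ to the factors with negative exponent and to $\beta_0$.

For $m(N)>0$ and $|N|\ge2$, put $v_N=u(m(N),|N|-1)|\det|^{1/2}$. A leading constituent of $v_N\rtimes\pi(n,\ep)$ has $n$ replaced by $n+\langle N\rangle+\langle N^\circ\rangle$. For $m(N)=0$ and $|N|\geq 2$, put $y_N^\pm=1_{|N|-1}|\det|^{\pm1/2}$. The composition series at the ends of complementary series (\cite[Section 14]{BR}, \cite{HL}) give
\begin{equation}\label{eq-T}
v_N^2=u_Nu_{N^\circ}+\tilde u_{N^-}u_{N^+},\qquad y_N^+y_N^-=u_Nu_{N^\circ}+u_{N^+}.
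\end{equation}
Here $u_\emptyset=1$, and $\tilde u_J$ is $u_J^2$ if $m(J)=0$ and $u_J$ otherwise. Away from center $0$, these are the relations between principal and almost principal minors of a symmetric matrix, as in \cite{KP}.

Expand the determinantal formula for $u(m,k)$ \cite[Section 14]{BR}, and Zuckerman's formula for $1_k$, with respect to the factor of largest exponent. For $N=[b,a]$ this gives
\begin{equation}\label{eq-top}
v_N=u_{N^\circ}z_N+g,\qquad y_N^+=u_{N^\circ}\alpha_a+g^+,\qquad y_N^-=u_{N^\circ}\beta_a+g^-,
\end{equation}
where $g$ and $g^\pm$ involve only variables of chains shorter than $N$.

\begin{lemma}\label{lem-ring}
The $u_I$ are pairwise non-associate primes of $\cR$. For each $I$, the $u_J$ with $J\ne I$ are algebraically independent modulo $u_I$.
\end{lemma}
\begin{proof}
If $|N|=1$, then $u_N$ is a variable. Otherwise \eqref{eq-T} and \eqref{eq-top} give
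\begin{align*}
u_N&=u_{N^\circ}z_N^2+2gz_N+g', & g^2-u_{N^\circ}g'&=\tilde u_{N^-}u_{N^+} && (m(N)>0),\\
u_N&=u_{N^\circ}\alpha_a\beta_a+g^-\alpha_a+g^+\beta_a+g', & g^+g^--u_{N^\circ}g'&=u_{N^+} && (m(N)=0),
\end{align*}
where $g'$ involves only shorter chains. Argue by induction on $|N|$. The identities on the right show that $u_N$ is primitive as a polynomial in the variables of $N$. They also show that its discriminant is not a square, or that its determinant is not zero. So $u_N$ is prime.

For the second statement, choose values of the variables in order of increasing length. We can give each $u_J$ with $J\ne I$ any non-zero value, and $u_I$ the value $0$. Indeed, at each step $u_N$ is a non-constant polynomial in the new variables: if $u_{N^\circ}=0$, then $g$ or $g^\pm$ is non-zero.
\end{proof}

\subsection{Monomials}
Invert all the $u_I$. By Corollary \ref{cor-pos} and (L), there are elements $M(n,\ep)\in\cK[u^{-1}]$, for all integer vectors $n$, such that
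\begin{itemize}
\item $M(n,\ep)=\pi(n,\ep)$ if $n_I\ge1$ for $m(I)>0$ and $n_I\ge0$ for $m(I)=0$;
\item multiplication by $u_I$ adds $2\langle I\rangle$ to $n$ if $m(I)>0$, and adds $\langle I\rangle$ if $m(I)=0$.
\end{itemize}
We call them {\bf monomials}. They are linearly independent over $\bQ$. Put $\sigma=\prod_{m(I)>0}u_I$.

\begin{lemma}\label{lem-exp}
A unitary module $\pi(n,\ep)$ is a sum of monomials $M$ with $\sigma M\in\cK$. The monomial $M(n,\ep)$ occurs, whatever values are given to the signs that play no role. Every $M(n',\ep')$ that occurs has $d_k(n')\le d_k(n)$ for all $k$.
\end{lemma}
\begin{proof}
Let $Y$ be a constituent of $\sigma\rtimes\pi(n,\ep)$. By Theorem \ref{thm-irr} and the remark after its proof, $Y$ remains irreducible on induction with any product of the $u_I$. A large such product turns it into a monomial, so $Y$ is a monomial. The rest follows from (L).
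\end{proof}

\begin{lemma}\label{lem-e}
Let $m(N)>0$ and $|N|\ge2$. For $M=M(n,\ep)$, put $M^{\pm N}=M(n\pm(\langle N\rangle+\langle N^\circ\rangle),\ep)$. Exactly one of the identities
$$v_NM=M^{+N},\qquad M=v_NM^{-N}$$
holds. Set $e_N(M)=0$ in the first case and $e_N(M)=1$ in the second. Passing from $M$ to $M^{\pm N}$ changes $e_N$ and no other $e_{N'}$.
\end{lemma}
\begin{proof}
Everything is invariant under multiplication by the $u_I$, so let $n$ be large. By \eqref{eq-T}, $v_N^2M$ has length two. By (L), $v_NM$ contains $M^{+N}$. If it contains more, then $v_NM^{+N}$ is irreducible and equals $u_Nu_{N^\circ}M$, which is the second identity. The two identities together would make $v_N^2M$ irreducible. It follows that $e_N(M^{\pm N})\ne e_N(M)$.

Let $N'\neq N$, and write $v=v_N$ and $v'=v_{N'}$. By \eqref{eq-T}, $v^2$ and $v'^2$ are non-associate primes of $\bQ[u^{\pm1}]$. Now $v$ times a monomial is a monomial or $v^2$ times a monomial. So it is never $v'^2$ times a monomial.

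Suppose $M_1=vM$ is a monomial. If $e_{N'}(M)=0$ and $e_{N'}(M_1)=1$, then $v\cdot v'M=v'^2M_1^{-N'}$, which we have just excluded. If $e_{N'}(M)=1$ and $e_{N'}(M_1)=0$, then the monomial $v'M_1=v'^2\cdot vM^{-N'}$ is divisible by $v'^2$ in the span of the monomials. This is impossible too.
\end{proof}

Choose a set $B$ of representatives, up to multiplication by the $u_I^{\pm1}$, of the monomials with all $e_N=0$. Every monomial is then uniquely of the form
\begin{equation}\label{eq-form}
M=\prod_Iu_I^{a_I}\prod_Nv_N^{e_N(M)}\cdot b,\qquad b\in B.
\end{equation}
Two monomials have the same $b$ exactly when they have the same $\ep$ and the same $\mu_{[x]} \bmod 2$ for all $x>0$. So $|B|=\varrho$. For $|I|=1$ we put $v_I=1$ and $e_I=1$.

\subsection{Poles}
For an interior chain $I$ and $M=M(n,\ep)$, define
$$\ord_I(M)=\begin{cases}\frac12\big(n_I-e_{\hI}(M)-e_I(M)\big)&\text{if }m(I)>0,\\ n_I&\text{if }m(I)=0.\end{cases}$$

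\begin{proposition}\label{prop-basis}
Let $I$ be interior. Then $\ord_I$ takes integer values. If $B$ is chosen with $\ord_I(b)=0$ for all $b$, then $B$ is a basis of the localization $\cK_I$ of $\cK$ at the prime $u_I$.
\end{proposition}
\begin{proof}
In \eqref{eq-form} we have $\ord_I(M)=a_I+\ord_I(b)$. Choose $B$ with $\ord_I(b)\in\{-\frac12,0\}$. If $m(I)>0$, the monomial $v_{\hI}v_Ib$ has $n_I\ge1$, so it lies in $\cK_I$. The $v_N$ are prime to $u_I$ by \eqref{eq-T}. Thus $B\subset\cK_I$, and this is clear if $m(I)=0$.

Let $\mathcal T$ be the set of tempered modules with $\mu_{[0]}=0$ and $\mu_{[x]}\in\{1,2\}$ for all $x>0$. It is a basis of $\cK[u^{-1}]$. It spans $\cK_I$ unless $I=[x]$ with $x>0$, in which case its span has colength $\varrho/4$. By Lemma \ref{lem-exp} and \eqref{eq-form}, we can write $\tau=\sum_bc_{\tau,b}\,b$ for $\tau\in\mathcal T$, with $c_{\tau,b}\in\cR[u^{-1}]$. As $|B|=\varrho$, the determinant of $c$ is a unit of $\cR[u^{-1}]$. By Lemma \ref{lem-ring}, it is a constant times a product of powers of the $u_J$.

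We find these powers from leading terms. Grade $\cR$ by the sum of the squares of the exponents. By (L), the expansion of $\tau$ consists of one monomial $M_\tau$ with the parameter of $\tau$, and of monomials of smaller degree. The $M_\tau$ have distinct $b$ in \eqref{eq-form}. So the leading term of $\det c$ is that of the product of the coefficients $M_\tau/b$. The exponent of $u_I$ in $\det c$ is therefore
$$\tfrac12\Big(\sum_\tau n_I(\tau)-\sum_bn_I(b)\Big),$$
without the factor $\frac12$ if $m(I)=0$. The first sum is $3\varrho/2$ if $I=[x]$ with $x>0$, and is $0$ otherwise. In every case, the span of $B$ has colength $\sum_b\ord_I(b)$ in $\cK_I$. This number is non-negative, so every term is zero.
\end{proof}

\begin{proposition}\label{prop-pole}
Let $\pi=\pi(n^0,\ep^0)$ be unitary, and let $M=M(n,\ep)$ occur in it. Let $I$ be interior, with $n_I<0$ and $d_{|I|+1}(n)=d_{|I|+1}(n^0)$. Then
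$$m(I)>0,\qquad n_I=-1,\qquad e_{\hI}(M)=1,\qquad e_I(M)=0.$$
Moreover $M(n+F_I-F_{\hI},\ep)$ occurs in $\pi$, and it has the same $e_N$ as $M$ for $N\ne I,\hI,\hI^\pm$.
\end{proposition}
\begin{proof}
Choose $B$ as in Proposition \ref{prop-basis}, so that $\ord_I$ is the exponent $a_I$ in \eqref{eq-form}. By Lemma \ref{lem-exp}, the monomials of $\pi$ have $\ord_I\ge0$ if $m(I)=0$, and $\ord_I\ge-1$ otherwise. Hence $m(I)>0$ and $\ord_I(M)=-1$.

Since $\pi\in\cK_I$, the terms with $a_I=-1$ in the coefficient of each $b$ must cancel modulo $u_I$. By \eqref{eq-T}, modulo $u_I$ we have
\begin{equation}\label{eq-mod}
v_{\hI}^2\equiv\tilde u_{\hI^-}u_{\hI^+},\qquad v_I^2\equiv\tilde u_{I^-}u_{I^+},\qquad v_{\hI^\pm}^2\equiv u_{\hI^\pm}u_{I^\pm}.
\end{equation}
If $m(I)=\frac12$, we omit the congruence for $\hI^-$ and let $v_{\hI^-}$ stand for $u_{\hI^-}u_{I^-}$. The other $v_N^2$ are distinct irreducible binomials in the $u_J$ with $J\ne I$, and these $u_J$ are algebraically independent by Lemma \ref{lem-ring}. So the only non-trivial product of distinct $v_N^2$ that is a square in $\bQ(u_J:J\neq I)$ is the product of all those in \eqref{eq-mod}. It gives
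$$v_{\hI^+}v_{\hI^-}\equiv\pm\, v_{\hI}v_I.$$
By Kummer theory, the residues of the products $\prod_{J\ne I}u_J^{a_J}\prod v_N^{e_N}$ are proportional in pairs and satisfy no other linear relation over $\bQ$. Hence the partner $M'$ of $M$ occurs in $\pi$.

We obtain $M'$ by multiplying $M$ by $v_{\hI^+}v_{\hI^-}/(v_{\hI}v_I)$ and reducing with \eqref{eq-mod}. Only $e_I$, $e_{\hI}$ and $e_{\hI^\pm}$ can change, and $n$ is replaced by
$$n'=n+(-1)^{e_{\hI}(M)}F_{\hI}+(-1)^{e_I(M)}F_I.$$
If $e_{\hI}(M)=0$, then $d_{|I|+1}(n')>d_{|I|+1}(n^0)$ by \eqref{eq-d}, contrary to Lemma \ref{lem-exp}. So $e_{\hI}(M)=1$ and $n_I=-1+e_I(M)$. As $n_I<0$, the result follows.
\end{proof}

\begin{lemma}\label{lem-sign}
Let $I$ be interior with center $m>0$. For $M=M(n,\ep)$,
\begin{equation}\label{eq-sign}
(-1)^{e_I(M)}=\begin{cases}(-1)^{\mu_I+\mu_{[m]}+1}&\text{if }m\in\bL,\\ (-1)^{\mu_I+\mu_{[m+1/2]}+1}\,\ep_{m+1/2}\,\ep_{m-1/2}&\text{if }m\notin\bL.\end{cases}
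\end{equation}
\end{lemma}
\begin{proof}
As $\ord_I$ is an integer, $e_I+\mu_I$ is constant modulo $2$ along each column. This settles the case $m\in\bL$ and reduces the other case to $I=[x,x+1]$. By Lemma \ref{lem-e}, $e_I+\mu_I \bmod 2$ depends only on $b$ in \eqref{eq-form}. So we may take $M=M_\tau$, where $\tau$ is tempered with all $\mu_{[x']}>0$. Then $\tau=A(w)$ for a word of letters of length one. Let $s$ be its last sign at $x+1$, and $s'$ its first sign at $x$. We must show that $e_I(M_\tau)=0$ exactly when $s=s'$.

If $s=s'$, Lemma \ref{lem-two}(b) merges these two letters into $\chi_I^{2s}$. By Corollary \ref{cor-word}, $u_I\rtimes\tau$ is irreducible. So the factor $u_I$ of $\sigma$ is not needed in Lemma \ref{lem-exp}, and $\ord_I(M_\tau)\ge0$. As $n_I=0$, we get $e_I(M_\tau)=0$.

Let $s'=-s$. The principal series of $U(1,1)$ corresponding to $v_I$ is $\chi_I^0+\chi_{[x+1]}^{1}\chi_{[x]}^{-1}+\chi_{[x+1]}^{-1}\chi_{[x]}^{1}$. Insert it between the two letters. One of the three terms vanishes, and (C) gives $v_I\tau=W+\tau'$ with $W$ unitary and $\tau'$ tempered. In the same way $v_I\tau'=W'+\tau''$, where $W'$ is unitary and $\tau''=\tilde u_{[x]}u_{[x+1]}\tau$. Comparing with \eqref{eq-T}, we find
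$$u_I\tau=v_IW+W'.$$
Both terms on the right are sums of monomials. Suppose $e_I(M_\tau)=0$. Then $v_IM_\tau$ is the leading monomial of $W$. So $v_IW$ contains $\tilde u_{[x]}u_{[x+1]}M_\tau$, and $\tau$ contains the quotient of this monomial by $u_I$. That quotient has $n_I=-2$ and $d_3=0$, contrary to Proposition \ref{prop-pole}.
\end{proof}

\section{Classification of Integral Spinorial Unitary Modules}

\begin{definition}\label{def-adm}
Let $\phi=(\mu,\ep)$ be a parameter. Go through the chains $I$ in order of decreasing length, and build a set $X$ with indicator function $1_X$ as follows. Put
$$c_I=n_I+1_X(\hI)-1_X(\hI^-)-1_X(\hI^+).$$
If $n_I\ge0$ and $c_I\ge0$, then $I\notin X$. Otherwise $I\in X$, and we require that
$$m(I)>0,\qquad n_I\ge c_I=-1,\qquad \text{the right side of \eqref{eq-sign} is }+1.$$
We call $\phi$ {\bf admissible} if this requirement never fails. In that case put
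$$\psi=n+\sum_{N\in X}F_N.$$
\end{definition}

For an admissible parameter, each member of $X$ has length at least two and lies in a chain $J$ with $\mu_J>0$. Also $\psi_I=c_I+1_X(I)\ge0$, and $\psi$ vanishes on $X$ and on the chains of negative center.

\begin{theorem}\label{thm-main}
Let $\pi$ be an irreducible integral spinorial module of $G(p,q)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ is unitary.
\item[(b)] $\pi=\pi(\phi)$ for an admissible parameter $\phi$.
\item[(c)] $\pi$ is a constituent of the weakly fair module $A(w)$, for a sorted word $w$ with non-negative centers.
\end{enumerate}
Admissibility does not depend on the signs of $\phi$ that play no role. In (c), one can take a word with $\psi_I$ letters for each chain $I$. The integral spinorial irreducible unitary representations of $Spin(p,q)$ are the summands of the restrictions of these modules.
\end{theorem}

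\begin{example}
Let $\bL=\frac12+\bZ$. Let $\mu_I=1$ for $I=[\frac12,\frac92]$, $[\frac32,\frac52]$, $[\frac52,\frac72]$, let $\mu_{[5/2]}=j$, and let the other $\mu_I$ vanish. The only negative entry of $n$ is at $N=[\frac32,\frac72]$, where the sign \eqref{eq-sign} is $(-1)^{j+1}$. So $\pi(\phi)$ is unitary exactly when $j$ is odd. For $j=0$ it is a non-unitary module of $G(6,6)$. For $j=1$ and $\ep_{5/2}=1$ it is a unitary module of $G(8,6)$, with $X=\{N\}$ and $\psi=\langle[\frac12,\frac92]\rangle+2\langle[\frac52]\rangle$.

Now let $\bL=\bZ$, $\mu_{[-1,2]}=\mu_{[1]}=\mu_{[0]}=1$ and $\ep_1=\ep_0=1$. Then $X=\{[0,1]\}$ and $\psi=\langle[-1,2]\rangle$. We get a unitary module of $G(6,3)$ with infinitesimal character $(2,1,1,0)$, coming from a character of $U(3,1)$. If instead $\mu_{[0]}=0$, then $c_{[0]}=-1$ and the module is not unitary.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-main}]
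The implication (c) $\Rightarrow$ (a) is Vogan's theorem \cite{V3}.

Assume (a). Then $\pi=\pi(n,\ep)$, where we fix the irrelevant signs arbitrarily. Take $a_0$ so large that all subchains of chains with $\mu_J>0$ are interior. Put $M=M(n,\ep)$. We prove the following by descending induction on $k$.

\smallskip
\emph{The requirement holds for all chains longer than $k$. The monomial}
$$M_k=M\Big(n+\sum_{J\in X,\ |J|>k}(F_J-F_{\widehat J}),\ \ep\Big)$$
\emph{occurs in $\pi$, and $e_N(M_k)=e_N(M)$ for $|N|\le k$.}
\smallskip

For large $k$ this is Lemma \ref{lem-exp}. Assume it for $k$, and let $I\in X$ have length $k$. If $n_I<0$, then Proposition \ref{prop-pole} applied to $M$ gives $n_I=-1$ and $e_{\hI}(M)=1$. By Lemma \ref{lem-sign} this forces $\hI\notin X$, so $c_I<0$. Thus in every case $n_I\ge-1$ and $c_I<0$.

The coefficient of $\langle I\rangle$ for $M_k$ is $c_I$. By \eqref{eq-d}, $M_k$ and $M$ have the same $d_{k+1}$. So Proposition \ref{prop-pole} applies to $M_k$, and gives $m(I)>0$, $c_I=-1$ and $e_I(M)=e_I(M_k)=0$. By Lemma \ref{lem-sign}, the requirement holds at $I$.

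The same proposition lets us add $F_I-F_{\hI}$. This changes neither $d_{k+1}$, nor any coefficient of length $k$, nor $e_N$ for $N\ne I$ with $|N|\le k$. So we may do it for all $I\in X$ of length $k$ in turn, and we arrive at $M_{k-1}$. This proves (b), for every choice of the irrelevant signs.

Assume (b). Proposition \ref{prop-exist} below gives a word $w$ with $Z(w)=Z(\phi)$. As $X$ contains no chain of center $0$, Lemma \ref{lem-transfer} applies and gives (c).
\end{proof}

It remains to prove the following.

\begin{proposition}\label{prop-exist}
If $\phi$ is admissible, then $Z(\phi)=Z(w_\psi)$ for a sorted word $w_\psi$ with $\psi_I$ letters for each chain $I$.
\end{proposition}
\begin{proof}
We now use all chains in $[-a_0,a_0]$, and extend $\ep$ arbitrarily to negative $x$. Write $n+6$ for the vector $(n_I+6)$. By (H2), moving an even number of adjacent copies of a chain does not change the height of any other letter. The \emph{gap} of $N$ is the place just after the copies of $N$, and so before those of $N^\circ$.

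\smallskip
\emph{Step 1: construction of the word.} Start from the flat word for $(n+6,\ep)$, and let $h(m)$ be the height of its column $m$. For each $N\in X$, of center $m$, move two copies of $N^+$ and two copies of $N^-$ into the gap of $N$. All the letters that are interchanged here are nested. The first pair arrives with height $h(m+\frac12)$. The height of the second is $h(m-\frac12)$ reflected $t$ times about $h(m)$, where $t$ is the number of letters of column $m$ shorter than $N$.

If $m\in\bL$, then $h(m\pm\frac12)=0$ and $t\equiv\mu_{[m]}+\mu_N$. This is odd by admissibility, so the two heights differ by $2$. If $m\notin\bL$, then $h(m)=0$ and column $m$ has $t+\mu_N$ letters modulo $2$. The product of the two heights is then
$$(-1)^{\mu_N+1}\cdot(-1)^{\mu_{[m+1/2]}+1}\ep_{m+1/2}\cdot\ep_{m-1/2},$$
which is $-1$ by admissibility. Again they differ by $2$.

Use (H3) in each of these gaps to trade the middle letters $N^+,N^-$ for $N,N^\circ$, and move the other two letters back. We get a full word $w$ with multiplicities $\psi+6$ and $Z(w)=Z(n+6,\ep)$. By Proposition \ref{prop-full}, $X(w)=X$.

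Delete six copies of each chain from $w$, and call the result $w_\psi$. Let $\Pi$ be the module induced from $Z(w_\psi)$ and three copies, for each chain $I$, of the unitary character of $GL(|I|,\bC)$ attached to $I$. By (C) and \eqref{eq-dps}, $\Pi$ is the sum of the $Z(w')$ over all ways of putting the deleted copies back in pairs. In particular it contains $Z(w)$. So $Z(w_\psi)\ne0$, and $Z(w_\psi)=Z(n',\ep')$ for some parameter.

Choose $w'$ such that $Z(w')$ is a leading constituent of $\Pi$, and put $X'=X(w')$. Proposition \ref{prop-full} and (L) give
\begin{equation}\label{eq-compare}
n'-n=\sum_{N\in X}F_N-\sum_{N\in X'}F_N,\qquad d_k(n'-n)\ge0\ \text{ for all }k.
\end{equation}
It suffices to show that $X'=X$. For then $n'=n$, so $Z(n+6,\ep)$ is leading as well, and $\ep$ agrees with the relevant signs of $\ep'$.

Let $h$ and $h'$ be the heights in $w$ and $w'$. They agree at $\emptyset$ and at every $I$ with $\psi_I>0$. Every other chain occurs an even number of times. So passing all copies of an inner chain acts on heights by an isometry of $\bZ$ that is the same in $w$ and in $w'$.

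\smallskip
\emph{Step 2: for $N\in X$ we have $(h'_{N^\circ}-h_{N^\circ})(h_N-h_{N^\circ})\le0$.} Take a shortest counterexample, and put $S=N^\circ$. Then $S\ne\emptyset$ and $\psi_S=0$. One of $N^\pm$ lies in $X$. Otherwise $c_S=n_S+1$, and $\psi_S=0$ would force either $S\in X$ and $n_S=-2$, or $S\notin X$ and $n_S=-1$. Definition \ref{def-adm} excludes both. Let $J\in\{N^+,N^-\}$ lie in $X$. Then $\psi_J=0$.

Move the six copies of $J$ into the gap of $N$. In $w$ their height is now midway between those of $N$ and $S$, by (H1). So on passing from $w$ to $w'$, the height of $S$ is displaced in the direction of $J$. Next move the copies of $J$ back, taking those of $S$ along behind them. Each letter they pass contains both $J$ and $S$, or is contained in both. So their heights undergo one common isometry, in $w$ and in $w'$.

Now $J,S,J^\circ$ are consecutive. As $J\in X(w)$, their heights in $w$ are $y+\eta$, $y$, $y-\eta$ for some $y$ and some $\eta=\pm1$. The height of $S$ in $w'$ is $y+2j\eta$ with $j\ge1$. By (H1), $(h'_{J^\circ}-h_{J^\circ})\eta>0$. So $J$ is a shorter counterexample, which proves Step 2.

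Consequently, if $N\in X$ and $h'_N=h_N$, then $h'=h$ at all four corners of $N$, and so $N\in X'$. For $N^\circ$ this follows from Step 2 and $|h'_N-h'_{N^\circ}|\le2$. For $N^\pm$ we may assume $\psi_{N^\pm}=0$. Move its copies into the gap of $N$; there (H1) forces the same height in both words.

\smallskip
\emph{Step 3: $X'=X$.} We use descending induction on $k$. Suppose that $X$ and $X'$ agree in lengths greater than $k$, and that $h'=h$ at the corners of all $N\in X$ with $|N|>k$. Let $I\in X$ have length $k$. Put $I_0=I$ and $I_{j+1}=\widehat{I_j}$.

Some $I_j$ has $\psi_{I_j}>0$ or is a corner of some $N\in X$ with $|N|>k$. Otherwise $n_I=-1$ and $n_{I_j}=0$ for $j\ge1$, which would give $\mu_I=-1$. Take the least such $j$, so that $h'_{I_j}=h_{I_j}$. By minimality, none of $I_1,\dots,I_j$ lies in $X$, so none lies in $X'$. Therefore
$$h'_I=h'_{I_j}=h_{I_j}=h_I.$$
Hence $I\in X'$, and $h'=h$ at the corners of $I$. On the other hand, \eqref{eq-d} and \eqref{eq-compare} for $d_{k-1}$ show that $X'$ has no more chains of length $k$ than $X$ has. So the two sets agree in length $k$, and the proposition follows.
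\end{proof}

Together with Section \ref{sec-dirac}, Theorem \ref{thm-main} has the following consequence.

\begin{corollary}
Let $pq$ be even. Every spinorial member of the Dirac series of $Spin(p,q)$ is a summand of a weakly fair $A_\fq(\lambda)$ module whose Levi subgroup is locally a product of unitary groups, and its Langlands parameter is admissible.
\end{corollary}

\end{document}
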